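\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{A PENROSE INEQUALITY AND THE LEAST ENERGY IN MELVIN'S MAGNETIC UNIVERSE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We replace the interior of a sphere $r=r_0$ in Melvin's magnetic universe by another configuration of gravitational field, magnetic field and matter, free of magnetic charge. In coordinates matched on the sphere, the complexes of Einstein, Landau and Lifshitz, and Papapetrou always give the same energy. If the interior is an axially symmetric maximal slice with black holes of total area $16\pi m^2$, this energy exceeds the known Melvin value by at least $r_0-\sqrt{r_0^2-2mr_0}$. Equality holds only for Ernst's black hole. This Penrose inequality is valid at every field strength, and it extends to non-maximal slices with an Ernst exterior. For maximal slices with no symmetry we prove that the Melvin value is the least possible energy.
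\end{abstract}
\maketitle

\section{Introduction}

Melvin's universe \cite{Melvin} is the static Einstein-Maxwell solution describing a tube of magnetic flux confined by its own gravity. Thorne \cite{Thorne} showed that it survives arbitrarily large radial perturbations. Ernst \cite{Ernst} placed a Schwarzschild black hole in it by means of a Harrison transformation \cite{Harrison}, and his solution is the basic exact model of a black hole in a strong magnetic field. Neither space-time is asymptotically flat, so the positive mass theorem and the Penrose inequality \cite{HI,Bray} do not apply to them.

Energy in these space-times has been studied with energy-momentum complexes. Xulu \cite{Xulu} found that the complexes of Landau and Lifshitz and of Papapetrou agree with that of Einstein for Melvin's universe. The energy inside a sphere of radius $r$ is
\begin{equation}
E_M(r)=\frac16B_0^2r^3+\frac1{20}B_0^4r^5+\frac1{140}B_0^6r^7+\frac1{2520}B_0^8r^9 , \label{EM}
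\end{equation}
where $B_0$ is the field on the axis. For Ernst's solution with mass parameter $m$ he obtained $E_M+m$ \cite{XuluErnst}. M{\o}ller's complex gives a different value \cite{Radinschi}. Radu \cite{Radu} found the mass $m$ for Ernst's solution by subtracting the Melvin background. Recently Choque Quispe {\em et al.} \cite{Choque} showed that the Harrison transformation preserves the action together with its boundary terms, and used this to compute a quasi-local energy for the same two solutions. All these works evaluate the energy on exact solutions. They do not say how the values compare with the energies of other configurations.

More is known when the reference is flat space. Chang, Nester and Chen \cite{CNC} interpreted the complexes as Hamiltonian boundary terms. Chen, Liu and Nester \cite{CLN} showed that many of them agree once the metric is matched to the Minkowski metric on the boundary. Shi and Tam \cite{ShiTam} proved the positivity of the Brown-York energy, and Miao \cite{Miao} added a sharp black hole term for round boundaries.

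In this paper we turn (\ref{EM}) into sharp inequalities. Section III shows that the three complexes give one energy $E$ for every way of filling a Melvin sphere $r=r_0$. Section IV proves that, for axially symmetric fillings with black holes of area $16\pi m_h^2$,
\begin{equation}
E\ \ge\ E_M(r_0)+r_0-\sqrt{r_0^2-2m_hr_0}\ >\ E_M(r_0)+m_h . \label{main}
\end{equation}
The idea is to apply the inverse Harrison transformation to data that need not solve the electrovac equations. Section V proves $E\ge E_M(r_0)$ without symmetry. It combines a magnetic form of the quasi-spherical method \cite{Bartnik,ShiTam} with the minimal surface method of Brendle and Hung \cite{BH}. We set $G=c=1$ and use the signature $(+,-,-,-)$. Greek indices run from 1 to 3, and $i,j,k,l,n$ from 0 to 3.

\section{Melvin's magnetic universe}

Ernst's solution is
\begin{gather}
ds^2=\Lambda^2\Big[\Big(1-\frac{2m}r\Big)dt^2-\frac{dr^2}{1-2m/r}-r^2d\theta^2\Big]-\frac{\rho^2}{\Lambda^2}\,d\phi^2, \nonumber\\
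A=\frac{B_0\rho^2}{2\Lambda}\,d\phi,\qquad \Lambda=1+\frac14B_0^2\rho^2, \label{ernst}
\end{gather}
with $\rho=r\sin\theta$ and $z=r\cos\theta$. Melvin's universe is the case $m=0$. The metric and the potential induced on the sphere $t=0$, $r=r_0$ do not depend on $m$, and the area element is $dS=r_0^2\,d\Omega$. The mean curvature of this sphere is $H_0\sqrt{1-2m/r_0}$, where $H_0=2/(\Lambda r_0)$.

Let $M$ be a compact, connected, oriented part of a spacelike slice in any space-time. Denote its positive definite metric by $\gamma$ and its scalar curvature by ${\cal R}$. We call $M$ a {\em filling} of the sphere $r=r_0$ if the following conditions hold.
\begin{enumerate}
\item The magnetic field is $F=dA$, with $A$ defined on all of $M$. Thus no closed surface carries magnetic charge.
\item The boundary consists of a sphere $S$ and a possibly empty inner part $S_h$.
\item The metric and the potential induced on $S$ are those of (\ref{ernst}) at $r=r_0$, and the outward mean curvature $H$ of $S$ is positive.
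\end{enumerate}
For a 2-form on the slice write $|F|^2=\frac12F_{\alpha\beta}F^{\alpha\beta}$, and put
\begin{equation}
W={\cal R}-2|F|^2 .
\end{equation}
By the Hamiltonian constraint, $W\ge0$ on a maximal slice whenever the remaining matter has non-negative energy density. Electric fields, charges, currents and rotation are all allowed.

\section{The Einstein, Landau-Lifshitz and Papapetrou complexes}

The value of a complex depends on the coordinates. Near $S$ we choose coordinates in which the slice is $t=0$, $S$ is $r=r_0$, and all components $g_{ij}$ equal those of Melvin's metric at the points of $S$. Such {\em matched} coordinates always exist: take $\partial_t$ and $\partial_r$ on $S$ to be $\Lambda$ times the two unit normals. This is the matching of \cite{CLN} with Melvin's universe as the reference. We then pass to Cartesian coordinates $x^\alpha$ in the usual way and put $\mu_\alpha=x^\alpha/r$.

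With $\mathfrak g^{ij}=\sqrt{-g}\,g^{ij}$, the superpotentials of Landau and Lifshitz, Papapetrou and Einstein have the components
\begin{align}
{\cal S}^{0\alpha0\beta}&=\mathfrak g^{00}\mathfrak g^{\alpha\beta}-\mathfrak g^{0\alpha}\mathfrak g^{0\beta}=-(\det\gamma)\gamma^{\alpha\beta},\nonumber\\
{\cal N}^{00\alpha\beta}&=\mathfrak g^{\alpha\beta}-\mathfrak g^{00}\delta^{\alpha\beta},\\
{\cal U}^{\alpha}&=\frac{g_{0n}}{\sqrt{-g}}\big(\mathfrak g^{0n}\mathfrak g^{\alpha l}-\mathfrak g^{\alpha n}\mathfrak g^{0l}\big)_{,l}.\nonumber
\end{align}
The energies $E_{LL}$, $E_P$ and $E_E$ are the fluxes through $S$ of ${\cal S}^{0\alpha0\beta}{}_{,\beta}$, ${\cal N}^{00\alpha\beta}{}_{,\beta}$ and ${\cal U}^\alpha$, divided by $16\pi$.

On $S$ we have $g_{0n}/\sqrt{-g}=\delta^0_n$, so $E_E=E_{LL}$. Let $\delta$ denote the difference between a quantity and its Melvin value. Since $\delta\mathfrak g^{ij}$ vanishes on $S$, its spatial derivatives there are $\mu_\beta\,\partial_r\delta\mathfrak g^{ij}$. Melvin's metric has $\mathfrak g^{00}=1$, $\mathfrak g^{0\alpha}=0$ and $\mathfrak g^{\alpha\beta}\mu_\alpha\mu_\beta=-1$. Hence on $S$
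\begin{equation}
\mu_\alpha\,\delta{\cal S}^{0\alpha0\beta}{}_{,\beta}
=\partial_r\big(\mu_\alpha\mu_\beta\,\delta\mathfrak g^{\alpha\beta}-\delta\mathfrak g^{00}\big)
=\mu_\alpha\,\delta{\cal N}^{00\alpha\beta}{}_{,\beta}. \label{same}
\end{equation}
Now $(\det\gamma)\gamma^{\alpha\beta}\mu_\alpha\mu_\beta$ is the square of the ratio of the area element of the surfaces $r=\mathrm{const}$ to $r^2d\Omega$. This ratio is 1 on $S$, and its radial derivative there is $\Lambda H-2/r_0$. The expression (\ref{same}) therefore equals $2\Lambda(H_0-H)$. Adding the Melvin value (\ref{EM}) gives the following result.

\begin{theorem}
For every filling, in any matched coordinates, $E_E=E_{LL}=E_P=E$, where
\begin{equation}
E=E_M(r_0)+r_0-\frac1{8\pi}\oint_S\Lambda H\,dS . \label{E}
\end{equation}
\end{theorem}

For Ernst's solution $E-E_M=r_0-\sqrt{r_0^2-2mr_0}$. This tends to $m$ as $r_0\to\infty$, in agreement with \cite{XuluErnst,Radu,Choque}.

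\section{Black holes in the magnetic universe}

In this section the filling is {\em axially symmetric}. By this we mean that $M$ is a rotation-invariant domain of $\mathbb R^3$, and that the metric, the potential and the identification of $S$ are invariant under $\partial_\phi$.

\subsection{Removing the magnetic field}

Off the axis, write the space-time fields as
\begin{equation}
ds^2=\ell^{-2}p_{ab}\,dx^adx^b-\ell^2(d\phi+a)^2,\qquad F=d\chi\wedge(d\phi+a)+f .
\end{equation}
Here $\chi=A(\partial_\phi)$. The Lorentzian metric $p$, the function $\ell>0$, the 1-form $a$ and the 2-form $f$ live on the three-dimensional space of orbits. Raise indices with $p$, and define the scalar and Maxwell stress tensors
\[
\tau_{ab}[\chi]=2\chi_{,a}\chi_{,b}-p_{ab}\,\chi_{,c}\chi^{,c},\qquad
\vartheta_{ab}[f]=-2f_{ac}f_b{}^c+\tfrac12p_{ab}f_{cd}f^{cd}.
\]
Let $T[F]$ be the electromagnetic energy-momentum tensor. The standard reduction along a Killing vector \cite{Geroch} gives, for the components orthogonal to $\partial_\phi$,
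\begin{equation}
\big(G[g]-8\pi T[F]\big)_{ab}+\tfrac14\ell^4\vartheta_{ab}[da]+\ell^2\vartheta_{ab}[f]
=G_{ab}[p]-\frac{\tau_{ab}[\ell]+\tau_{ab}[\chi]}{\ell^2}. \label{reduce}
\end{equation}
This is an identity. It is the variation of the reduced Einstein-Maxwell action with respect to $p$, and it uses no field equation.

The right side of (\ref{reduce}) depends on $\zeta=\chi+i\ell$ only through the hyperbolic metric $(d\chi^2+d\ell^2)/\ell^2$. It is therefore unchanged by the Harrison map $\tilde\zeta=\zeta/(1-B_0\zeta/2)$ \cite{Harrison,Ernst,Choque}, which reads
\begin{equation}
\tilde\ell=w\ell,\qquad \tilde\chi=w\Big[\chi-\frac{B_0}2(\chi^2+\ell^2)\Big],\qquad
\frac1w=\Big(1-\frac{B_0\chi}2\Big)^2+\frac{B_0^2\ell^2}4 . \label{harrison}
\end{equation}
We keep $p$, discard $a$ and $f$, and define
\begin{equation}
d\tilde s^2=\tilde\ell^{-2}p_{ab}\,dx^adx^b-\tilde\ell^2d\phi^2,\qquad \tilde F=d\tilde\chi\wedge d\phi .
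\end{equation}
The new fields have four properties.

(i) {\em They are smooth on the axis.} For a smooth invariant metric and potential, $\ell^2/\rho^2$ is smooth and positive, and $a$ and $\chi/\rho^2$ are smooth. So $w$ is smooth and positive, and $(w-1)/\rho^2$ and $\tilde\chi/\rho^2$ are smooth. Since $\rho^2d\phi=x\,dy-y\,dx$, both terms of
\[
d\tilde s^2=w^{-2}\big(ds^2+2\ell^2a\,d\phi+\ell^2a^2\big)-(w^2-w^{-2})\,\ell^2d\phi^2
\]
are smooth. The metric is non-degenerate on the axis.

(ii) {\em They inherit the energy conditions.} By (\ref{reduce}),
\begin{equation}
G_{ab}[\tilde g]=\big(G[g]-8\pi T[F]\big)_{ab}+\tfrac14\ell^4\vartheta_{ab}[da]+\ell^2\vartheta_{ab}[f]+8\pi T_{ab}[\tilde F]. \label{dec}
\end{equation}
Also $G_{a\phi}[\tilde g]=0$, by the symmetry $\phi\to-\phi$. The last three terms of (\ref{dec}) are non-negative on pairs of future causal vectors. Hence, if the non-electromagnetic matter obeys the dominant energy condition, so do the initial data induced by $\tilde g$ on the slice. Applying (\ref{dec}) instead to the auxiliary metric $dt^2-\gamma$, with a static magnetic potential, we get from the normal component
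\begin{equation}
\tilde{\cal R}-2|\tilde F|^2=w^2\big(W+\tfrac12\ell^2|da|^2+2|f|^2\big). \label{Wtilde}
\end{equation}
The norms on the right are taken with $\gamma$.

(iii) {\em They preserve the areas of invariant surfaces.} Such an area is $2\pi$ times the $p$-length of the generating curve. Taking first variations shows that the mean curvature in the slice is multiplied by $w$, and that the null expansions keep their signs.

(iv) {\em They make $S$ round.} If $\ell=\rho/\Lambda$ and $\chi=B_0\rho^2/(2\Lambda)$, then (\ref{harrison}) gives $w=\Lambda$, $\tilde\ell=\rho$ and $\tilde\chi=0$. So Ernst's solution becomes Schwarzschild's. For any axially symmetric filling $S$ becomes a round sphere of radius $r_0$, and (\ref{E}) becomes
\begin{equation}
E=E_M(r_0)+r_0-\frac1{8\pi}\oint_S\tilde H\,d\tilde S . \label{Etilde}
\end{equation}

\subsection{The Penrose inequality}

We use two results that involve no magnetic field.

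The first is Miao's inequality \cite{Miao}. Let a compact oriented 3-manifold have ${\cal R}\ge0$ and a round outer boundary of radius $r_0$ with $H>0$. Suppose that its inner boundary is minimal, of area $16\pi m_h^2$, and that it contains no other closed minimal surface. Then $2m_h<r_0$ and
\begin{equation}
\frac1{8\pi}\oint H\,dS\le\sqrt{r_0^2-2m_hr_0}. \label{miao}
\end{equation}
Equality holds only for the Schwarzschild region $2m_h\le r\le r_0$ \cite{SWY,LuMiao}.

The second is the space-time Penrose inequality of the recent preprint \cite{OpenAI}. Let one-ended asymptotically flat initial data obey the dominant energy condition and have a weakly future outer trapped boundary. Then the ADM mass is at least $\sqrt{{\cal A}/16\pi}$, where ${\cal A}$ is the infimum of the areas of surfaces enclosing the boundary. We need this only for data that are exactly Schwarzschild outside a compact set, and only for case (b) below.

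\begin{theorem}
Let $M$ be an axially symmetric filling with $S_h\neq\emptyset$. Let $16\pi m_h^2$ be the infimum of the areas of surfaces in $M$ enclosing $S_h$. Assume one of the following.

(a) $W\ge0$, $S_h$ is minimal, and $M$ contains no other closed minimal surface.

(b) The non-electromagnetic matter obeys the dominant energy condition and $S_h$ is weakly future outer trapped. Near $S$ the fields and the slice are those of (\ref{ernst}) at $t=0$, for some $m$.

Then $2m_h<r_0$ and (\ref{main}) holds. Ernst's solution attains the first bound in (\ref{main}). In case (a) no other metric $\gamma$ and field $F$ attain it.
\end{theorem}

\begin{proof}
(a) Here $16\pi m_h^2$ is the total area of $S_h$ \cite{Miao}. By (\ref{Wtilde}) and (iii), $\tilde{\cal R}\ge0$, $\tilde H>0$ on $S$, and $S_h$ is minimal with unchanged area. The manifold $(M,\tilde\gamma)$ has an exterior region, adjacent to $S$, whose inner boundary is minimal and which contains no other closed minimal surface (\cite{HI}, Lemma 4.1). This region is unique, and so it is rotation-invariant. By (iii) its inner boundary is also minimal for $\gamma$, and hence equals $S_h$. Thus (\ref{miao}) applies to $(M,\tilde\gamma)$, and (\ref{Etilde}) gives (\ref{main}).

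In the case of equality, $\tilde\gamma$ is the Schwarzschild metric and $\partial_\phi$ is one of its rotations. Then (\ref{Wtilde}) forces $\tilde F=0$, $da=0$ and $f=0$. As $\tilde\chi$ vanishes on the axis, $\tilde\zeta=i\rho$. The closed form $a$ is removed by a shift of $\phi$. Inverting (\ref{harrison}) now gives the slice of (\ref{ernst}) with $m=m_h$.

(b) Attach the Ernst exterior $r\ge r_0$ and transform. By (i)--(iv), the new data obey the dominant energy condition, have a weakly trapped boundary, and are Schwarzschild with mass $m$ for $r\ge r_0$. Among the surfaces of least $\tilde\gamma$-area enclosing $S_h$ there is a unique outermost one (\cite{HI}, Sec.~1). It is rotation-invariant by uniqueness. It lies in $M$, because the spheres $r\ge r_0$ have positive mean curvature. By (iii) its $\tilde\gamma$-area equals its $\gamma$-area, which is at least $16\pi m_h^2$. Hence $m\ge m_h$. Since $E-E_M=r_0-\sqrt{r_0^2-2mr_0}$ increases with $m$, (\ref{main}) follows.
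\end{proof}

\section{Fillings without symmetry}

Without a Killing vector there is no Harrison transformation. We first show that Melvin's slice cannot be altered in a compact set so that $W\ge0$ everywhere and $W>0$ somewhere. We then show that a filling with $E<E_M$ would produce such an alteration.

\subsection{An inequality for discs}

The next lemma adapts the monotonicity argument of Brendle and Hung \cite{BH}, with a magnetic flux in place of their cosmological constant.

\begin{lemma}
Let $D$ be a Riemannian disc with Gauss curvature $K$. Let its boundary have length $L$, geodesic curvature $\kappa$ and outward normal $\eta$. Suppose that smooth functions $\psi$ and $b$ satisfy $K-\Delta\psi-|\nabla\psi|^2\ge b^2$. Put $\Phi=\int_Db$ and $J=\oint(\kappa+\partial_\eta\psi)$. Then
\begin{equation}
J\,\big(1+\Phi^2/L^2\big)^2\le2\pi . \label{disc}
\end{equation}
\end{lemma}

\begin{proof}
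We may assume $J>0$. Let $D_s$, $0\le s<s_*$, be the set of points at distance greater than $s$ from the boundary, where $s_*$ is the largest such distance. We use the following facts on the length $L(s)$ of parallel curves (\cite{SST}, Chap.~4, as collected in \cite{BH}, Sec.~2). The function $e^{-Cs}L(s)$ is positive and non-increasing for some constant $C$. For almost every $s$, $\partial D_s$ is piecewise smooth, has length $L(s)$, and satisfies $-L'\ge2\pi-\int_{D_s}K$.

Define the Lipschitz functions
\[
\Phi(s)=\int_{D_s}b,\qquad P(s)=\int_{D_s}\Delta\psi,\qquad J(s)=2\pi+P(s)-\int_{D_s}K .
\]
The Gauss-Bonnet theorem gives $J(0)=J$. Since $|P|\le\oint_{\partial D_s}|\nabla\psi|$, the coarea formula and the Cauchy-Schwarz inequality give, almost everywhere,
\[
J'\ge\oint_{\partial D_s}\big(|\nabla\psi|^2+b^2\big)\ge\frac{P^2+\Phi'^2}L,\qquad -L'\ge J-P .
\]
In particular $J(s)>0$. Put $x=\Phi^2/L^2$ and $Q=J(1+x)^2$. Then
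\begin{align*}
\frac LJ\,\frac{Q'}Q&\ge\frac{P^2+\Phi'^2}{J^2}-\frac{4\sqrt x}{1+x}\frac{|\Phi'|}J+\frac{4x}{1+x}\Big(1-\frac PJ\Big)\\
&=\Big(\frac PJ-\frac{2x}{1+x}\Big)^2+\Big(\frac{|\Phi'|}J-\frac{2\sqrt x}{1+x}\Big)^2\ge0 .
\end{align*}
The singular part of $dL$ is non-positive, and $Q$ is a non-increasing function of $L$. Hence $Q(s)$ is non-decreasing. The area of $D_s$ is at most a constant times $(s_*-s)L(s)$. Therefore $x\to0$ and $Q\to2\pi$ as $s\to s_*$.
\end{proof}

\subsection{Two deformations}

\begin{lemma}
Let compact connected data have $W\ge0$, a non-empty outer boundary, and an inner boundary with non-negative outward mean curvature. An arbitrarily small conformal change, fixing $A$ and the metric on the outer boundary, makes $W$ and the inner mean curvature positive. If $W\not\equiv0$, it can be chosen to increase the outer mean curvature at every point.
\end{lemma}

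\begin{proof}
For $\delta>0$ solve $-\Delta\omega+|F|^2\omega=\delta-W$, with $\omega=0$ on the outer boundary and outward derivative $\partial_\nu\omega=\delta$ on the inner one. For $\hat\gamma=(1+\epsilon\omega)^4\gamma$ we have
\begin{align*}
(1+\epsilon\omega)^5\hat W&=(1+\epsilon\omega-8\epsilon)W+8\epsilon\delta+O(\epsilon^2),\\
(1+\epsilon\omega)^3\hat H&=(1+\epsilon\omega)H+4\epsilon\,\partial_\nu\omega .
\end{align*}
Small $\epsilon>0$ gives the first claim. If $W\not\equiv0$, Hopf's lemma gives $\partial_\nu\omega>0$ on the outer boundary when $\delta=0$, and hence also for small $\delta$.
\end{proof}

\begin{lemma}
Let two sets of data meet along a closed surface $\Sigma$, on which they induce the same metric and potential. Suppose that $W>0$ near $\Sigma$ on both sides. Suppose also that $H_->H_+$, for the normal pointing from the side $-$ to the side $+$. Then a change in an arbitrarily small neighbourhood of $\Sigma$ makes the data smooth and keeps $W>0$ there.
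\end{lemma}

\begin{proof}
In Gaussian coordinates $(s,y)$, pull $A$ back by $(s,y)\mapsto(\lambda(s),y)$. Here $\lambda=0$ near $s=0$, $\lambda=s$ for $|s|\ge\delta$, and $0\le\lambda'\le1+\epsilon$. The new potential is smooth across $\Sigma$. The new $|F|^2$ is at most $(1+\epsilon)^2|F|^2+O(\delta)$, so $W>0$ persists for small $\epsilon$ and $\delta$.

Extend $\gamma_+$ smoothly to the side $-$. Theorem 5 of \cite{BMN} gives a metric on that side which equals $\gamma_+$ near $\Sigma$, equals $\gamma_-$ outside any prescribed neighbourhood of $\Sigma$, and has scalar curvature at least $\min({\cal R}_-,{\cal R}_+)-\epsilon'$, for any $\epsilon'>0$. It can be taken arbitrarily close to $\gamma_-$ in $C^0$ (\cite{Jauregui}, Appendix). So $W>0$ again persists.
\end{proof}

\subsection{Compact changes of Melvin's slice}

\begin{lemma}
Let connected oriented data $(\gamma,A)$ coincide with Melvin's slice outside a compact set. Let any inner boundary have non-negative outward mean curvature. If $W\ge0$, then $W\equiv0$.
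\end{lemma}

\begin{proof}
Suppose $W\not\equiv0$. Cut out a large cylinder $\rho\le\rho_1$, $|z|\le\rho_1$ containing the compact set, and identify its top and bottom. The outer boundary is now a torus with mean curvature $1/(\Lambda\rho_1)$. By Lemma 2 we may assume that $W>0$, that the inner boundary is strictly mean convex, and that the torus has $H>1/(\Lambda\rho_1)$.

Attach the end $\rho\ge\rho_1$, with Melvin's potential and the metric
\[
u(\rho)^2\Lambda^2d\rho^2+\Lambda^2dz^2+\Lambda^{-2}\rho^2d\phi^2 .
\]
Its tori $T_\rho$ have mean curvature $1/(u\Lambda\rho)$, and (\ref{Wtilde}) gives $W=2u'/(\Lambda^2\rho u^3)$. Take $u(\rho_1)$ slightly less than 1, $u'(\rho_1)>0$, $u'\ge0$, and $u$ equal to a constant $c<1$ for large $\rho$. Lemma 3 then gives smooth data with $W\ge0$.

Let $M_\rho$ be the region inside $T_\rho$. Its top face is a disc, which defines a class in $H_2(M_\rho,\partial M_\rho;\mathbb Z)$. Let $U(\rho)$ be the least area in this class. It is attained by a smooth, properly embedded, stable minimal surface with free boundary, possibly disconnected and with multiplicities \cite{Gruter}. Let $\lambda(\rho)$ be the length of its boundary on $T_\rho$.

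We bound $\lambda$ by a form of Struwe's monotonicity trick \cite{Struwe}. Comparison with the top face gives $U(\rho)\le C+\pi c\rho^2$. A minimizer in $M_\rho$ restricts to a competitor in every smaller region. So $U$ is non-decreasing, and $U'\ge c\Lambda\lambda$ for almost every large $\rho$. Consequently, for every $\epsilon>0$ there are arbitrarily large $\rho$ with
\begin{equation}
\lambda(\rho)\le(1+\epsilon)L_0,\qquad L_0=2\pi\rho/\Lambda . \label{length}
\end{equation}
Fix such a $\rho$. The boundary on $T_\rho$ consists of disjoint circles whose total class is that of the $\phi$-circle. One of them is therefore homotopic to the $\phi$-circle, up to orientation. Let $D$ be the component of the minimizer containing it.

Let $e^\psi$ be the first eigenfunction of the stability operator of $D$, and let $b$ be the normal component of the magnetic field. Stability and the Gauss equation give
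\[
K-\Delta\psi-|\nabla\psi|^2\ge\tfrac12{\cal R}\ge b^2 .
\]
The free boundary condition gives $\kappa+\partial_\eta\psi=H$ on $\partial D$, where $H>0$ is the mean curvature of $\partial M_\rho$. Integrating, we find that $D$ has positive Euler characteristic. So $D$ is a disc, and the chosen circle is its whole boundary.

Its boundary length satisfies $L_0\le L\le(1+\epsilon)L_0$. The potential is a closed form on $T_\rho$, so Stokes' theorem gives $|\Phi|=\pi B_0\rho^2/\Lambda$, that is, $\Phi^2/L_0^2=\Lambda-1$. Also $J=L/(c\Lambda\rho)\ge2\pi/(c\Lambda^2)$. Hence
\[
J\big(1+\Phi^2/L^2\big)^2\ge\frac{2\pi}{c\,(1+\epsilon)^4}.
\]
For small $\epsilon$ this contradicts (\ref{disc}).
\end{proof}

\subsection{The energy inequality}

On $r\ge r_0$ take Melvin's potential and the metric
\begin{equation}
\gamma_u=u^2\Lambda^2dr^2+\Lambda^2r^2d\theta^2+\Lambda^{-2}\rho^2d\phi^2,\qquad u=u(r,\theta,\phi)>0 .
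\end{equation}
Its spheres have mean curvature $2/(u\Lambda r)$. We claim that
\begin{equation}
W=\frac{2\,{\cal Q}[u]}{\Lambda^2r^2u^3},\qquad {\cal Q}[u]=2ru_{,r}-u^2{\cal L}u-u+u^3,\qquad
{\cal L}=\Delta_{S^2}+\frac{\Lambda^4-1}{\sin^2\theta}\,\partial_\phi^2 . \label{flow}
\end{equation}
For $u$ independent of $\phi$, this follows from (\ref{Wtilde}) and Bartnik's formula \cite{Bartnik} for the curvature of $u^2dr^2+r^2d\Omega^2$. In general, the angular derivatives of $u$ enter ${\cal R}$ only through $-2\Delta_\sigma(\Lambda u)/(\Lambda u)$, where $\sigma$ is the metric of the sphere. This adds the term $-2\Lambda^2u_{,\phi\phi}/(\rho^2u)$, which proves the claim.

The operator ${\cal L}$ is smooth and self-adjoint on the unit sphere. Its Dirichlet form is at least that of $\Delta_{S^2}$.

Given a filling, solve ${\cal Q}[u]=0$ with $u=H_0/H$ at $r=r_0$. Comparison with the solutions $(1-2m/r)^{-1/2}$ bounds $u$ between positive constants and gives $u-1=O(1/r)$. The equation is then uniformly parabolic on bounded intervals of $r$, so a smooth solution exists for all $r\ge r_0$.

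Put $Y=r(1-1/u)$ and $\tau=\frac12\ln r$, and write ${\cal L}=\mathrm{div}({\cal D}\nabla\,\cdot)$ with ${\cal D}\ge1$. The equation becomes
\begin{equation}
Y_{,\tau}=\mathrm{div}\big(u^2{\cal D}\nabla Y\big)-\frac{r(u-1)^2}u . \label{Y}
\end{equation}
Thus the mean $\bar Y(r)$ over the unit sphere is non-increasing, and it is constant only if $u\equiv1$. By (\ref{E}),
\begin{equation}
\bar Y(r_0)=E-E_M(r_0).
\end{equation}

We also have
\begin{equation}
\sup|Y-\bar Y|\to0\qquad(r\to\infty). \label{mix}
\end{equation}
To see this, regard the divergence term in (\ref{Y}) as a linear operator. Its propagator preserves means and contracts $L^1$ and $L^\infty$. By the Poincar\'e inequality it damps functions of mean zero exponentially in $L^2$. Nash's argument \cite{Nash}, applied to the adjoint, bounds it from $L^2$ to $L^\infty$ over unit intervals of $\tau$. These estimates use only the lower bound on $u^2{\cal D}$, so the growth of $\Lambda$ does no harm. The source in (\ref{Y}) is $O(e^{-2\tau})$, and Duhamel's formula gives (\ref{mix}).

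\begin{theorem}
Every filling with $W\ge0$, whose inner boundary is minimal or empty, satisfies
\begin{equation}
E\ge E_M(r_0). \label{least}
\end{equation}
If there is no inner boundary, equality holds only when $(M,\gamma,F)$ is the ball $r\le r_0$ of Melvin's slice.
\end{theorem}

\begin{proof}[Proof of the inequality]
We show that $\bar Y(r)\ge0$ for every $r$. Suppose that $\bar Y$ is negative somewhere. By Lemma 2 and continuous dependence on the initial value, we may assume that $W>0$ on $M$ and that $S_h$ is mean convex. By monotonicity and (\ref{mix}), there is an $r_1>r_0$ such that $u<1$ for $r\ge r_1$.

On $[r_0,r_1+1]$ replace $u$ by $u+\epsilon e^{Cr}$, with $C$ large and then $\epsilon$ small. Now ${\cal Q}[u]>0$, the outer mean curvature at $S$ is less than $H$, and still $u<1$ on $[r_1,r_1+1]$. On this last interval replace $u$ by $\hat u=1-\xi(r)(1-u)$, where
\[
\xi=\big[1+\exp\big(-C'\cot\pi(r-r_1)\big)\big]^{-1}.
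\]
The function $\xi$ passes smoothly from 1 to 0 and satisfies $-\xi'\ge\pi C'\xi(1-\xi)$. We have
\[
{\cal Q}[\hat u]=\xi\,{\cal Q}[u]-2r\xi'(1-u)+O\big(\xi(1-\xi)\big),
\]
with a constant independent of $C'$. For large $C'$ this is non-negative.

Continue with $u=1$ for $r\ge r_1+1$, and smooth the corner at $S$ by Lemma 3. The resulting data are Melvin's outside a compact set and have $W\ge0$, $W\not\equiv0$. This contradicts Lemma 4.
\end{proof}

\subsection{The case of equality}

Let $E=E_M(r_0)$ and $S_h=\emptyset$. Then $\bar Y\equiv0$, so $u\equiv1$ and $H=H_0$. Also $W\equiv0$, since otherwise Lemma 2 would lower $E$. We now use the familiar principle that a minimizer of the energy is static (compare \cite{Corvino}).

Attach the Melvin shell $r_0\le r\le r_0+1$, with outer sphere $S'$. Let $V=\Lambda$ on the shell. On $M$, let $V>0$ solve $\Delta V=|F|^2V$ with $V=\Lambda$ on $S$. For a variation $(h,\dot A)$ of $(\gamma,A)$, integration by parts on either piece gives
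\begin{align}
\int V\dot W={}&\int\big[h^{\alpha\beta}{\cal P}_{\alpha\beta}+4\dot A_\beta\nabla_\alpha(VF^{\alpha\beta})\big]\nonumber\\
&-\oint\big[2V\dot H+\langle V\Pi-(\partial_\nu V)\sigma,h\rangle+4V\nu_\alpha F^{\alpha\beta}\dot A_\beta\big]. \label{green}
\end{align}
Here $\Pi$ is the second fundamental form of the boundary, and
\[
{\cal P}_{\alpha\beta}=\nabla_\alpha\nabla_\beta V-\gamma_{\alpha\beta}\Delta V-V{\cal R}_{\alpha\beta}+2VF_{\alpha\mu}F_\beta{}^\mu .
\]
The equations ${\cal P}=0$ and $\nabla_\alpha(VF^{\alpha\beta})=0$ are the static Einstein-Maxwell equations, and they hold on the shell. On $M$ the trace of ${\cal P}$ vanishes.

Take $(h,\dot A)$ smooth on each piece, zero near $S'$, and with the same tangential parts on both sides of $S$. Add (\ref{green}) for the two pieces, and let $I(h,\dot A)$ be the sum of the terms on the right that do not contain $\dot H$.

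Fix $\delta>0$. On $M$, add to $h$ a term $4\omega\gamma$, with $\omega=0$ on $S$, so that $\dot W=\delta$. This is a solvable Dirichlet problem for $-\Delta+|F|^2$. On the shell, add a variation of $u$ so that $\dot W=\delta$ and $\dot H_--\dot H_+=\delta$ on $S$. By (\ref{flow}) this is a linear parabolic initial value problem. Neither addition changes $I$.

For small positive values of the variation parameter, Lemma 3 turns the varied data into a filling of $S'$ with $W>0$. By (\ref{E}), (\ref{least}) and (\ref{green}),
\[
0\le16\pi\dot E=-2\oint_{S'}\Lambda\dot H=-I(h,\dot A)+O(\delta).
\]
Letting $\delta\to0$ and reversing the sign of the variation gives $I=0$.

Thus the static equations hold on $M$, and $V\Pi-(\partial_\nu V)\sigma$ and $\nu_\alpha F^{\alpha\beta}$ are continuous across $S$. Since $H$ is continuous, so are $\partial_\nu V$ and $\Pi$. Let $M'$ be the union of $M$ and the whole Melvin exterior. It carries a static solution with $\gamma,V\in C^{1,1}$, $V>0$ and $F$ Lipschitz. Elliptic regularity in harmonic coordinates makes this solution smooth, and then analytic \cite{Tod}.

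Melvin's slice is simply connected and $M'$ is complete. So the inclusion of the exterior in $M'$ extends to a local isometry from the whole slice to $M'$ (\cite{KN}, Chap.~VI, Theorem 6.3). This map is a covering, and it is injective on the exterior. The exterior has compact complement, so every deck transformation takes some exterior point to an exterior point, and must be the identity. Hence the map is an isometry. By analyticity it also identifies the magnetic fields. This completes the proof of Theorem 3.

\section{Discussion and Summary}

The agreement of the Einstein, Landau-Lifshitz and Papapetrou energies found in \cite{Xulu} extends to every filling of a Melvin sphere, provided the coordinates are matched on the sphere. The excess $E-E_M$ is then the geometric quantity in (\ref{E}). The polynomial (\ref{EM}) is the least energy of any maximal filling with non-negative matter density, whatever its symmetry or topology.

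For axially symmetric fillings, black holes raise the energy by at least the amount in (\ref{main}). This amount does not depend on $B_0$, the number of holes is arbitrary, and Ernst's solution shows that it cannot be improved. In particular, axially symmetric data that obey the dominant energy condition and agree with (\ref{ernst}) outside a compact set satisfy $m\ge\sqrt{{\cal A}/16\pi}$, where ${\cal A}$ is the least area enclosing the trapped surfaces. This last statement, like Theorem 2(b), rests on \cite{OpenAI}. The other results do not.

We have not proved (\ref{main}) without axial symmetry, nor (\ref{least}) for general non-maximal slices. We have also excluded magnetic charge. Melvin's universe can decay into pairs of magnetically charged black holes \cite{GS}, so we do not expect these bounds to hold when such charges are allowed.

\begin{thebibliography}{99}
\bibitem{Melvin} M. A. Melvin, Phys. Lett. {\bf 8}, 65 (1964).
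\bibitem{Thorne} K. S. Thorne, Phys. Rev. {\bf 139}, B244 (1965).
\bibitem{Ernst} F. J. Ernst, J. Math. Phys. {\bf 17}, 54 (1976).
\bibitem{Harrison} B. K. Harrison, J. Math. Phys. {\bf 9}, 1744 (1968).
\bibitem{HI} G. Huisken and T. Ilmanen, J. Diff. Geom. {\bf 59}, 353 (2001).
\bibitem{Bray} H. L. Bray, J. Diff. Geom. {\bf 59}, 177 (2001).
\bibitem{Xulu} S. S. Xulu, {\em Energy distribution in Melvin's magnetic universe}, gr-qc/9912093.
\bibitem{XuluErnst} S. S. Xulu, gr-qc/9902022.
\bibitem{Radinschi} I. Radinschi and I.-C. Yang, gr-qc/0202075.
\bibitem{Radu} E. Radu, Mod. Phys. Lett. A {\bf 17}, 2277 (2002).
\bibitem{Choque} D. Choque Quispe, A. Huaman, G. Ram\'irez-Ulloa and G. A. Tapia Mantilla, arXiv:2611.35013.
\bibitem{CNC} C.-C. Chang, J. M. Nester and C.-M. Chen, Phys. Rev. Lett. {\bf 83}, 1897 (1999).
\bibitem{CLN} C.-M. Chen, J.-L. Liu and J. M. Nester, arXiv:1811.05640.
\bibitem{ShiTam} Y. Shi and L.-F. Tam, J. Diff. Geom. {\bf 62}, 79 (2002).
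\bibitem{Miao} P. Miao, {\em On a localized Riemannian Penrose inequality}, arXiv:0901.2697.
\bibitem{Bartnik} R. Bartnik, J. Diff. Geom. {\bf 37}, 31 (1993).
\bibitem{BH} S. Brendle and P.-K. Hung, {\em Systolic inequalities and the Horowitz-Myers conjecture}, arXiv:2406.04283.
\bibitem{Geroch} R. Geroch, J. Math. Phys. {\bf 12}, 918 (1971).
\bibitem{SWY} Y. Shi, W. Wang and H. Yu, Math. Z. {\bf 291}, 569 (2019).
\bibitem{LuMiao} S. Lu and P. Miao, J. Funct. Anal. {\bf 281}, 109231 (2021).
\bibitem{OpenAI} OpenAI, {\em The spacetime Penrose inequality and enclosing area}, preprint (September 2026), github.com/openai/math.
\bibitem{SST} K. Shiohama, T. Shioya and M. Tanaka, {\em The Geometry of Total Curvature on Complete Open Surfaces} (Cambridge University Press, 2003).
\bibitem{BMN} S. Brendle, F. C. Marques and A. Neves, Invent. Math. {\bf 185}, 175 (2011).
\bibitem{Jauregui} J. L. Jauregui, arXiv:1806.08348.
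\bibitem{Gruter} M. Gr\"uter, Manuscripta Math. {\bf 58}, 295 (1987).
\bibitem{Struwe} M. Struwe, Acta Math. {\bf 160}, 19 (1988).
\bibitem{Nash} J. Nash, Amer. J. Math. {\bf 80}, 931 (1958).
\bibitem{Corvino} J. Corvino, Commun. Math. Phys. {\bf 214}, 137 (2000).
\bibitem{Tod} P. Tod, arXiv:0704.2508.
\bibitem{KN} S. Kobayashi and K. Nomizu, {\em Foundations of Differential Geometry}, Vol. I (Interscience, 1963).
\bibitem{GS} D. Garfinkle and A. Strominger, Phys. Lett. B {\bf 256}, 146 (1991).
\end{thebibliography}
\end{document}
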